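\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Guan--Li flow from arbitrary star-shaped sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guan and Li proved that their volume preserving flow deforms every smooth, closed, strictly star-shaped hypersurface in a space form to a sphere. We show that the flow can be started, uniquely, from any measurable star-shaped set whose volume is positive, finite and not full. The solution is instantly smooth, closed and strictly star-shaped. It converges at the optimal exponential rate, with constants that depend on the initial set only through its volume. The result extends to warped products over any closed base. For smooth data we remove the curvature hypotheses of Guan--Li--Wang: in every dimension and over every closed base, all graphs flow for all time if and only if the warping function is log-concave, and then they all converge to slices.
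\end{abstract}

\maketitle

\section{Introduction}

Let $(B,g)$ be a closed connected Riemannian manifold of dimension $n\ge1$, and let $\lambda_1$ be the first positive eigenvalue of its Laplacian. Let $\phi$ be a smooth positive function on an interval $J$, and give $N=J\times B$ the metric $dr^2+\phi(r)^2g$. The Guan--Li flow is
\begin{equation}\label{flow}
\partial_tX=(n\phi'-uH)\nu,\qquad u=\langle\phi\,\partial_r,\nu\rangle ,
\end{equation}
where $\nu$ is the outward normal and $H$ is the mean curvature. It is parabolic exactly where $u>0$. By a \emph{solution} we mean a smooth family of graphs $\{r=\rho(x,t)\}$ over $B$, with $\rho\in J$, moving with the normal speed in \eqref{flow}. Put
\[
Q=\phi'^2-\phi\phi''=-\phi^2(\log\phi)''.
\]
The space forms $\R^{n+1}$, $\Sp^{n+1}$, $\Hy^{n+1}$ correspond to $B=\Sp^n$ and $\phi=r$, $\sin r$, $\sinh r$. For them $Q\equiv1$ and $\lambda_1=n$.

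\subsection*{Known results}
\begin{itemize}
\item Guan and Li \cite{GL} proved that in a space form, with $n\geq 2$, the solution starting from a smooth closed hypersurface with $u>0$ exists for all time and converges exponentially to a sphere. Their rate and constants depend on the initial hypersurface.
\item Guan, Li and Wang \cite{GLW} extended this to smooth graphs in warped products with $\Ric_g\ge(n-1)Kg$, $K>0$, and $0\le Q\le K$. They also treat $K=0$. Their gradient estimate uses only $Q\ge0$ and the sign of $\Ric_g$.
\item Li and Pan \cite{LP} treated smooth star-shaped hypersurfaces in manifolds with a conformal vector field; see also Flynn and Reznikov \cite{FR}. In a warped product, the hypotheses of \cite{LP} are that $\phi'>0$, that $Q\ge0$, and that $\partial_r$ is a direction of least Ricci curvature. We do not consider non-closed conformal fields here.
\item For $B=\Sp^n$ and arbitrary $\phi$, V\'etois \cite{V} proved convergence for smooth data with small $C^{1/2}$ seminorm. He also constructed solutions with gradient blow-up when $n=1$, $\phi$ is even and $\phi''(0)>0$.
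\end{itemize}

\subsection*{New results}
Call a subset of a space form \emph{star-shaped} if, up to a null set, it equals $\{(r,x):r<\rho(x)\}$ for a measurable function $\rho\ge0$ on $\Sp^n$ (with $\rho\le\pi$ in $\Sp^{n+1}$). Such a set may be unbounded, may have infinite perimeter, and need not contain a neighbourhood of the origin. We write $\Omega_t=\{r<\rho(\cdot,t)\}$, and $|\cdot|$ denotes volume.

\begin{thm}\label{A}
Let $N$ be $\R^{n+1}$, $\Sp^{n+1}$ or $\Hy^{n+1}$, $n\ge1$. Let $\Omega_0$ be any star-shaped set with $0<|\Omega_0|<|N|\le\infty$, and let $R$ be the radius of the ball of the same volume.
\begin{enumerate}
\item[(i)] There is a unique solution $\rho\in C^\infty(\Sp^n\times(0,\infty))$ of \eqref{flow} with $|\Omega_t\triangle\Omega_0|\to0$ as $t\to0$.
\item[(ii)] We have $|\Omega_t|=|\Omega_0|$. For any two such solutions, $|\Omega_t\setminus\widetilde\Omega_t|$ is nonincreasing on $[0,\infty)$.
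\item[(iii)] For all $k\ge0$ and $t\ge t_0>0$,
\[
\|\rho(\cdot,t)-R\|_{C^k}\le C(N,k,t_0,R)\,e^{-nt/\phi(R)} .
\]
For every $R$ the exponent is optimal.
\item[(iv)] If $n\ge2$, then for all $t>0$,
\[
|\nabla(1/\rho)|\le\frac1t\quad\text{in }\R^{n+1},\qquad
|\nabla\cot\rho|\le\frac1t\quad\text{in }\Sp^{n+1}.
\]
In $\R^{n+1}$ the constant $1$ is optimal.
\end{enumerate}
\end{thm}

The class of initial sets cannot be enlarged, since a limit in measure of star-shaped sets of fixed volume is star-shaped and has that volume. Parts (iii) and (iv) improve \cite{GL} even for smooth data. For example, letting the initial time tend to $-\infty$ in (iii) shows that every ancient solution is a stationary sphere centred at the origin.

Parts (i)--(iii) are a special case of the next theorem, which uses the following hypothesis.
\begin{enumerate}
\item[(H)] $I=[r_-,r_+]$ or $I=[r_-,\infty)$. The function $\phi\in C^\infty(I)$ is positive in the interior of $I$, and $Q>0$ on $I$. If $I$ is unbounded, then $\inf_I\phi'>0$. We set $J=\{r\in I:\phi(r)>0\}$.
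\end{enumerate}

\begin{thm}\label{B}
Assume {\rm(H)}, with $B$ arbitrary. Let $\rho_0:B\to I$ be measurable and suppose that $\Omega_0=\{r<\rho_0\}$ satisfies $0<|\Omega_0|<|N|$. Define $R$ by $|\{r<R\}|=|\Omega_0|$. Then {\rm(i)} and {\rm(ii)} hold with $B$ in place of $\Sp^n$, and
\begin{equation}\label{rate}
\|\rho(\cdot,t)-R\|_{C^k}\le C\,e^{-\lambda_1t/\phi(R)}\qquad(t\ge t_0>0)
\end{equation}
with $C=C(N,k,t_0,R)$. For every $R$ the exponent is optimal.
\end{thm}

The condition $Q>0$ cannot be replaced by $Q\ge0$ (Remark \ref{Qzero}). For smooth data, $Q\ge0$ is the exact condition for global existence.

\begin{thm}\label{C}
Let $B$ be arbitrary and let $\phi>0$ be smooth on $J$.
\begin{enumerate}
\item[(a)] Let $\rho_0$ be smooth, with values in a compact interval $J_0\subset J$ on which $Q\ge0$, and with $|\nabla\rho_0|\le L_0$. Then the solution exists for all time and satisfies \eqref{rate} with $C=C(N,k,t_0,J_0,L_0)$, where $R$ is defined by $\int_B\int_R^{\rho_0}\phi^n\,dr=0$. The exponent is optimal for every $R$ in the interior of $J_0$.
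\item[(b)] If $Q(r_0)<0$ for some $r_0\in J$, then there are smooth initial data, arbitrarily $C^0$-close to $r_0$, for which $|\nabla\rho|$ blows up in arbitrarily short time.
\end{enumerate}
\end{thm}

Part (a) removes all curvature assumptions on the base from the convergence theorem of \cite{GLW}. Part (b) extends the existence of blow-up, shown in \cite{V} for symmetric one-dimensional examples, to every dimension, every base and every $\phi$ that is not log-concave.

\subsection*{Method}
We do not use the monotonicity of area. In the volume variable, \eqref{flow} is a conservation law with saturating flux, of the type studied in \cite{ACM,BD,CCCSS}. This gives $L^1$ contraction and, by Moser iteration, an upper bound depending only on the volume. All gradient bounds come from one inequality (Lemma \ref{contact}), which extends the computations of \cite{GL,GLW} to barriers depending on height and time. The main step is a barrier that remains effective up to the zeros of $\phi$ (Proposition \ref{grad}). The mechanism behind Theorem \ref{C}(b) is shock formation, which is known for one-dimensional saturating diffusions \cite{BD,KR}.

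\section{Preliminaries}

Derivatives, integrals and norms are taken on $(B,g)$. Constants may always depend on $B$ and $\phi$. Let $\gamma(r)$ and $v(r)$ be primitives of $1/\phi$ and $\phi^n$. We also write $\gamma,v,\phi$ for their compositions with $\rho$. Set
\[
p=|\nabla\gamma|,\qquad\omega=\sqrt{1+p^2},\qquad
W=\phi\omega=\sqrt{\phi^2+|\nabla\rho|^2},\qquad
a^{ij}=g^{ij}-\frac{\gamma^i\gamma^j}{\omega^2}.
\]
For a graph, $u=\phi/\omega$ and $H=(n\phi'-a^{ij}\gamma_{ij})/W$, and \eqref{flow} reads $\rho_t=\omega(n\phi'-uH)$; see \cite{GL,GLW}. Thus
\begin{equation}\label{eqg}
W\gamma_t=a^{ij}\gamma_{ij}+n\phi'p^2 .
\end{equation}
Since $a^{ij}\gamma_{ij}=\omega\dv(\nabla\gamma/\omega)$, this is equivalent to
\begin{equation}\label{eqv}
v_t=\dv\frac{\nabla v}{W}=\dv\frac{\phi^n\nabla v}{\sqrt{\phi^{2n+2}+|\nabla v|^2}} .
\end{equation}
So $\int v$ is conserved, and $v(R)$ is the mean value of $v$.

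We use three standard facts about uniformly parabolic equations \cite{LSU,Lie}.
\begin{enumerate}
\item[(P1)] Smooth data have a unique maximal smooth solution on some $[0,T)$. It takes values in $[\min\rho_0,\max\rho_0]$. If $T<\infty$, then $|\nabla\rho|$ is unbounded.
\item[(P2)] Suppose that for $t\ge s$ a solution has values in a compact interval $J_0\subset J$ and $|\nabla\rho|\le L$. Then for $t\ge s+h$, $h>0$, each derivative of $\rho$ is bounded in terms of its order, $J_0$, $L$ and $h$.
\item[(P3)] If $z$ solves a homogeneous linear uniformly parabolic equation with smooth coefficients on $B\times[t-h,t]$, then $\|z(t)\|_{C^k}\le C\sup_{[t-h,t]}\|z\|_2$. Here $C$ depends on $k$, $h$, the ellipticity, and bounds for the coefficients and their derivatives.
\end{enumerate}
We also use the Sobolev and Cheeger inequalities on $B$. With $n'=n/(n-1)$, and $n'=\infty$ if $n=1$, they say
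\begin{equation}\label{sob}
\|f\|_{n'}\le S(\|\nabla f\|_1+\|f\|_1),\qquad
\|f\|_1\le S\|\nabla f\|_1\ \text{ if $0$ is a median of $f$}.
\end{equation}
Finally, for $s\ge0$, $b>0$ and $0\le\theta\le1$,
\begin{equation}\label{elem}
\frac{s^2}{\sqrt{b^2+s^2}}\ge\frac{s^2}{b+s}\ge\theta s-\theta^2b .
\end{equation}
Indeed, we may take $b=1$, and $s^2-(1+s)(\theta s-\theta^2)=(1-\theta)(s^2-\theta s)+\theta^2\ge0$.

\begin{lem}\label{contr}
For two solutions, $\int|v-\tilde v|=|\Omega_t\triangle\widetilde\Omega_t|$ and $\int(v-\tilde v)_+=|\Omega_t\setminus\widetilde\Omega_t|$ are nonincreasing.
\end{lem}

\begin{proof}
The flux in \eqref{eqv} is a smooth function of $(v,\nabla v)$, and its derivative in $\nabla v$ is positive definite. Hence on a compact time interval $z=v-\tilde v$ solves $z_t=\dv(\mathsf A\nabla z+z\mathsf b)$, with $\mathsf A$ uniformly positive definite and $\mathsf b$ bounded. By Young's inequality,
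\[
\frac d{dt}\int\sqrt{z^2+\eps^2}
=-\int\frac{\eps^2\langle\mathsf A\nabla z+z\mathsf b,\nabla z\rangle}{(z^2+\eps^2)^{3/2}}
\le C\int\frac{\eps^2z^2}{(z^2+\eps^2)^{3/2}}\le C\eps .
\]
Integrate in time and let $\eps\to0$. The second assertion follows because $\int z$ is constant.
\end{proof}

\begin{lem}\label{decay}
Let $\rho$ be a solution on $B\times[0,\infty)$ with values in a compact interval $J_0\subset J$. Put $z=v-v(R)$ and $\Lambda=\lambda_1/\phi(R)$.
\begin{enumerate}
\item[(a)] $\|z(t)\|_2\le e^{-\alpha t}\|z(0)\|_2$, where $\alpha=\alpha(J_0)>0$.
\item[(b)] If also $|\nabla\rho|\le L$, then $\|z(t)\|_{C^k}\le C(k,t_0,J_0,L)\,\|z(0)\|_2\,e^{-\Lambda t}$ for $t\ge t_0>0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eqv},
\begin{equation}\label{energy}
\frac d{dt}\int z^2=-2\int\frac{|\nabla z|^2}{W}.
\end{equation}
(a) Let $y$ be $v$ minus a median of $v$. Applying \eqref{sob} to $y|y|$ gives $\int y^2\le2S\int|y||\nabla y|$. We have $|y|\le C$ and $W\le C\sqrt{1+|\nabla y|^2}$, with $C=C(J_0)$. Use \eqref{elem} with $\theta=\eps|y|$, for a small $\eps=\eps(J_0)$:
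\[
C\int\frac{|\nabla z|^2}W\ge\eps\int|y||\nabla y|-\eps^2\int y^2\ge\frac{\eps}{4S}\int y^2\ge\frac{\eps}{4S}\int z^2 .
\]
The last step uses $\int z=0$. This proves (a).

(b) The function $z$ solves the linear equation $z_t=\dv(W^{-1}\nabla z)$. By (P2), (P3) and \eqref{energy},
\begin{equation}\label{lin}
\|z(t)\|_{C^k}\le C\|z(t-t_0/2)\|_2\qquad(t\ge t_0).
\end{equation}
Together with (a), this gives $|W^{-1}-\phi(R)^{-1}|\le Ce^{-\alpha t}$ for all $t\ge0$. By \eqref{energy} and the Poincar\'e inequality,
\[
\frac d{dt}\|z\|_2^2\le-2\lambda_1(\min W^{-1})\|z\|_2^2\le(-2\Lambda+Ce^{-\alpha t})\|z\|_2^2 .
\]
So $\|z(t)\|_2\le Ce^{-\Lambda t}\|z(0)\|_2$, and \eqref{lin} finishes the proof.
\end{proof}

\section{The contact inequality}

Let $P(r,t)$ be smooth and positive. A dot denotes $\partial_\gamma=\phi\,\partial_r$, and $P_t$ is the time derivative at fixed $r$. Put $\beta=\dot P/P$. We call $(x_*,t_*)$ a \emph{contact point} if $p\le P(\rho,t)$ on $B\times(t_*-\eps,t_*]$ for some $\eps>0$, with equality at $(x_*,t_*)$. If $p<P$ holds initially and there is no contact point, then $p<P$ persists. Write
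\[
\tau=\frac{p^2}{\omega^2},\qquad\sigma=\frac1{\omega^2}=1-\tau,\qquad\text{so that }\sigma p^2=\tau .
\]

\begin{lem}\label{contact}
At a contact point, with $e_1=\nabla\gamma/p$, we have $WP_t/P\le E$, where
\[
E=-nQp^2+\frac{n-1}4(\phi'+\tau\beta)^2p^2-\Ric_g(e_1,e_1)
+\tau\Big[\dot\beta+(1-3\tau)\beta^2+(n-1)\phi'\beta\Big].
\]
\end{lem}

\begin{proof}
Complete $e_1$ to an orthonormal basis, and let the indices $k,l$ run over $2,\dots,n$. Then $(a^{ij})=\operatorname{diag}(\sigma,1,\dots,1)$, and
\[
p_i=\gamma_{1i},\qquad p_{ij}=\gamma_{1ij}+\frac1p\sum_k\gamma_{ki}\gamma_{kj}.
\]
From $\nabla(p-P)=0$ we get $\gamma_{11}=\beta p^2$ and $\gamma_{1k}=0$. Hence
\[
G:=a^{ij}\gamma_{ij}=\tau\beta+\sum_k\gamma_{kk}.
\]
From $\nabla^2(p-P)\le0$ we get $a^{ij}p_{ij}\le p\beta G+p\tau(\dot\beta+\beta^2)$. The Ricci identity and a direct differentiation give
\[
a^{ij}\gamma_{ij1}=a^{ij}\gamma_{1ij}-p\Ric_{11},\qquad
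(\nabla_1a^{ij})\gamma_{ij}=-2p\sigma^2\gamma_{11}^2=-2p\tau^2\beta^2 .
\]
Therefore
\begin{equation}\label{G1}
\frac{G_1}p\le\beta G+\tau(\dot\beta+\beta^2)-2\tau^2\beta^2-\Ric_{11}-\frac1{p^2}\sum_{k,l}\gamma_{kl}^2 .
\end{equation}
We also have $(\phi'p^2)_1=p^3(\phi\phi''+2\phi'\beta)$ and $W_1=Wp(\phi'+\tau\beta)$. The condition $\partial_t\big(p-P(\rho,t)\big)\ge0$ says that $P_t\le(\gamma_t)_1-p\beta\gamma_t$. Using \eqref{eqg}, it becomes
\[
W\frac{P_t}P\le\frac{G_1}p+np^2(\phi\phi''+2\phi'\beta)-(G+n\phi'p^2)(\phi'+\tau\beta+\beta).
\]
Insert \eqref{G1} and the value of $G$, and use $(1-\tau)p^2=\tau$:
\begin{align*}
W\frac{P_t}P\le{}&-(\phi'+\tau\beta)\sum_k\gamma_{kk}-\frac1{p^2}\sum_{k,l}\gamma_{kl}^2-nQp^2-\Ric_{11}\\
&+\tau\big[\dot\beta+(1-3\tau)\beta^2+(n-1)\phi'\beta\big].
\end{align*}
Completing the square in each $\gamma_{kk}$ bounds the first two terms by $\frac{n-1}4(\phi'+\tau\beta)^2p^2$.
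\end{proof}

\section{Smooth data: proof of Theorem \ref{C}}

\subsection{Proof of (a)}
Constants in this subsection may depend on $J_0$ and $L_0$. Fix $K_0\ge0$ with $\Ric_g\ge-K_0g$.

\smallskip\noindent\emph{Step 1: linear growth of the gradient.}
Let $L(t)=L_0+\max_{J_0}\phi+(K_0+1)t$ and $P=L(t)/\phi$. Then $p<P$ at $t=0$. We have $\beta=-\phi'$ and $\dot\beta=Q-\phi'^2$. At a contact point,
\[
E=-Q(np^2-\tau)-\tau\phi'^2\Big[3\tau+(n-1)\Big(1-\frac\sigma4\Big)\Big]-\Ric_{11}\le K_0 .
\]
On the other hand $W\ge\phi p=L(t)$ there, so $WP_t/P\ge K_0+1$. By Lemma \ref{contact} there is no contact point. Thus $|\nabla\rho|<L(t)$, and by (P1) the solution exists for all time.

\smallskip\noindent\emph{Step 2: uniform convergence.}
Let $z=v-v(R)$. By Step 1, $|z|\ge\frac12\|z\|_\infty$ on a ball of radius $c\|z\|_\infty/L(t)$, and this radius is bounded above. Hence $\|z\|_\infty^{n+2}\le CL(t)^n\|z\|_2^2$. By Lemma \ref{decay}(a), the function $\zeta=\gamma-\gamma(R)$ satisfies
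\begin{equation}\label{zeta}
|\zeta|\le Ce^{-\alpha't}\qquad\text{for some }\alpha'>0 .
\end{equation}

\smallskip\noindent\emph{Step 3: a uniform gradient bound.}
For constants $A,T>0$ to be chosen, take
\[
P=2L(T)\,\phi^{-1}e^{-A\zeta^2/2}\qquad(t\ge T).
\]
Given $A$, by \eqref{zeta} and the linear growth of $L$ we can choose $T$ so large that, for all $t\ge T$,
\[
A\zeta^2\le1,\qquad 2A|\zeta|\,L(T)/\phi\le1 .
\]
Then $1\le L(T)/\phi<P$ and $A|\zeta|P\le1$. In particular $p<P$ at $t=T$, and $A|\zeta|\le1$.

Here $\beta=-\phi'-A\zeta$ and $\dot\beta=-\phi\phi''-A$. At a contact point $p\ge1$, so $\tau\ge\frac12$. Moreover, both $\beta$ and
\[
(\phi'+\tau\beta)p=\sigma p\,\phi'-\tau A\zeta p
\]
are bounded in absolute value by $|\phi'|+1$. Since $Q\ge0$, Lemma \ref{contact} gives $0\le E\le C_1-A/2$, with $C_1$ independent of $A$ and $T$. Choosing $A=2C_1+2$ excludes contact. Thus $|\nabla\rho|\le2L(T)$ for all $t\geq 0$, and Lemma \ref{decay}(b) gives \eqref{rate}.

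\smallskip\noindent\emph{Step 4: optimality.}
Let $-\Delta\psi=\lambda_1\psi$ with $\|\psi\|_2=1$, and start from $z(0)=\eps\psi$. The bounds above are uniform for small $\eps>0$. The function $\ell(t)=\int z\psi$ satisfies
\[
\ell(0)=\eps,\qquad\ell'=-\int W^{-1}\langle\nabla z,\nabla\psi\rangle .
\]
By \eqref{energy}, $\int_0^\infty\|\nabla z\|_2^2\,dt\le C\eps^2$, so $|\ell(t)-\eps|\le C\eps\sqrt t$. Fix $t_0>0$, independent of $\eps$, with $\ell(t_0)\ge\eps/2$. For $t\ge t_0$, Lemma \ref{decay}(b) gives
\[
|\ell'+\Lambda\ell|\le C\|z\|_{C^1}^2\le C\eps^2e^{-2\Lambda t}.
\]
Hence $e^{\Lambda t}\ell(t)\ge\eps/2-C\eps^2>0$ for small $\eps$ and all $t\ge t_0$. So $\liminf_{t\to\infty}e^{\Lambda t}\|\rho-R\|_{C^0}>0$. \qed

\subsection{Proof of (b)}
We may assume that $r_0$ is interior to $J$ and that $\gamma(r_0)=0$. Regard $F=n\phi'/\phi$ as a function of $\gamma$, so that $\dot F=-nQ/\phi$. Equation \eqref{eqg} reads
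\[
\gamma_t=\mathcal N[\gamma]:=\frac1\phi\dv\frac{\nabla\gamma}\omega+F(\gamma)\Big(\omega-\frac1\omega\Big).
\]
Choose $\delta>0$ so small that $F$ is defined and strictly increasing on $[-4\delta,4\delta]$, and $4\delta$ is less than the injectivity radius of $B$. Put $c_\pm=F(\pm\delta)$, so $c_-<c_+$. For $0<\eps<\delta$ pick points $o_\pm\in B$ at distance $2\delta+\eps$ from each other. Let $d_\pm=\operatorname{dist}(\cdot,o_\pm)$ and $\xi_\pm(t)=\delta\pm c_\pm t$. On the moving ball $D_\pm(t)=\{d_\pm\le\xi_\pm(t)\}$ define
\[
h_\pm=\pm\Big(2\delta-mt+\sqrt{\xi_\pm^2-d_\pm^2}\Big).
\]
In the interior of this ball,
\[
\omega[h_\pm]=\frac{\xi_\pm}{\sqrt{\xi_\pm^2-d_\pm^2}},\qquad
\frac{\nabla h_\pm}{\omega}=\mp\frac{\nabla d_\pm^2}{2\xi_\pm},\qquad
\partial_th_\pm=\mp m+c_\pm\omega .
\]
So, as long as $\xi_\pm\in[\delta/2,3\delta/2]$ and $|h_\pm|\le4\delta$, we have $|\mathcal N[h_\pm]-F(h_\pm)\omega|\le C_0$, with $C_0$ independent of $m$ and $\eps$. Fix $m=C_0+1$, and then $t_1>0$ with $mt_1\le\delta$ and $|c_\pm|t_1\le\delta/2$. For $0\le t\le t_1$ we have $\delta\le\pm h_\pm<4\delta$. The monotonicity of $F$ gives
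\begin{equation}\label{barrier}
\partial_th_+<\mathcal N[h_+],\qquad\partial_th_->\mathcal N[h_-].
\end{equation}

Take smooth data with $|\gamma_0|\le4\delta$ and $\gamma_0=\pm4\delta$ on $D_\pm(0)$. We claim that, while the solution is smooth and $t\le t_1$,
\begin{equation}\label{sep}
\gamma>h_+\ge\delta\ \text{ on }D_+(t),\qquad\gamma<h_-\le-\delta\ \text{ on }D_-(t).
\end{equation}
This holds at $t=0$. Suppose that $\gamma$ touches $h_+$ for a first time. The touching point cannot lie on $\partial D_+(t)$, because $h_+$ has infinite inward slope there, while $\gamma\ge h_+$ is Lipschitz. At an interior touching point,
\[
\gamma=h_+,\qquad\nabla\gamma=\nabla h_+,\qquad\nabla^2\gamma\ge\nabla^2h_+,\qquad\gamma_t\le\partial_th_+ ,
\]
which contradicts \eqref{barrier}. The argument for $h_-$ is the same with the inequalities reversed. This proves \eqref{sep}.

The balls $D_\pm(t)$ meet at time $t_\eps=\eps/(c_+-c_-)$, which is less than $t_1$ for small $\eps$. At that time \eqref{sep} is impossible. So the maximal time of existence is at most $t_\eps$, and the gradient blows up by (P1). \qed

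\begin{rem}\label{Qzero}
Suppose $Q\equiv0$. Then $F$ is constant, and the proof of \eqref{sep} still applies. Let $\gamma_0$ equal $4\delta$ on the ball $D_+(0)$ and $-4\delta$ elsewhere. It is the $L^1$ limit of smooth data as above, with $\eps\to0$ and $o_-$ converging. These data have global solutions by part (a). By Lemma \ref{contr}, a solution with initial value $\gamma_0$ would be the $L^1$ limit of these solutions. For $0<t\le t_1$ it would therefore be $\ge\delta$ on one ball and $\le-\delta$ on a tangent ball, so it could not be continuous. Hence Theorem \ref{B} fails when $Q\equiv0$.
\end{rem}

\section{Estimates that depend only on the volume}

In this section we assume (H), and $\rho$ is a solution that is smooth on $B\times[0,\infty)$.

\begin{prop}\label{grad}
Let $I_0\subset I$ be a compact interval, which may contain zeros of $\phi$. If $\rho$ takes values in $I_0\cap J$, then $|\nabla\gamma|\le C(I_0)(1+1/t)$ for all $t>0$.
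\end{prop}

\begin{proof}
By time translation it suffices to treat $0<t\le1$. Let $Q_0=\min_{I_0}Q>0$, and fix $\delta>0$ with $(n-1)\delta\max_{I_0}|\phi''|\le Q_0/2$. Take
\[
P=A\,\frac{\phi+\delta t}{t(\phi+\delta)^2}.
\]
Below, $c$ and $C$ depend on $I_0$, but not on $A$ or on the solution. For the given solution, $\phi(\rho)$ has a positive lower bound by (P1), so $p<P$ for small $t$. It remains to exclude contact points when $A=A(I_0)$ is large.

We have $\beta=\phi'\eta$, where
\[
\eta=\frac\phi{\phi+\delta t}-\frac{2\phi}{\phi+\delta},\qquad
0\le1+\eta=\frac{2\delta}{\phi+\delta}-\frac{\delta t}{\phi+\delta t}\le\frac{2\delta}{\phi+\delta}.
\]
Also
\[
\dot\beta=\phi\phi''\eta+\phi'^2\Big(\frac{\phi\,\delta t}{(\phi+\delta t)^2}-\frac{2\phi\,\delta}{(\phi+\delta)^2}\Big).
\]
Thus $|\eta|\le1$ and $|\beta|+|\dot\beta|\le C$. Since $\sigma p^2\le1$ and $\phi'^2=Q+\phi\phi''$,
\[
\frac14(\phi'+\tau\beta)^2p^2=\frac14\phi'^2(1+\eta-\sigma\eta)^2p^2
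\le\frac{\delta^2(Q+\phi\phi'')}{(\phi+\delta)^2}\,p^2+C\le(Q+\delta|\phi''|)p^2+C .
\]
At a contact point this gives
\[
E\le-\big(Q-(n-1)\delta|\phi''|\big)p^2+C\le-\tfrac12Q_0p^2+C .
\]
There we also have $p=P\ge A\delta/(\phi+\delta)^2\ge cA$. So $\omega\le2p$ if $A$ is large, and
\[
-W\frac{P_t}P=\frac{\omega\phi^2}{t(\phi+\delta t)}\le\omega\,\frac{\phi+\delta t}t=\frac{\omega p\,(\phi+\delta)^2}A\le\frac CAp^2 .
\]
Lemma \ref{contact} yields $(Q_0/2-C/A)p^2\le C$. Since $p\ge cA$, this is false for large $A$.
\end{proof}

\begin{prop}\label{upper}
If $I$ is unbounded, then $\max\rho(\cdot,t)\le C(t,R)$ for every $t>0$.
\end{prop}

\begin{proof}
Normalize $v(r)=\phi(r_-)^{n+1}+\int_{r_-}^r\phi^n$, and let $\kappa=1/(n+1)$. Constants may depend on the conserved quantity $V=\int v=|B|\,v(R)$. They do not depend on the exponent $q$ below.

\smallskip\noindent\emph{Step 1: a pointwise inequality.}
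On $I$ we have
\begin{equation}\label{growth}
\phi^n\ge c\,v^{1-\kappa},\qquad\phi\le Cv^\kappa(1+v^{1/n}).
\end{equation}
The first bound follows by integrating $(\phi^{n+1})'=(n+1)\phi'v'\ge cv'$. The same identity gives $\phi^{n+1}\le Cv$ on $[r_-,r_-+1]$. On $[r_-+1,\infty)$ we have $v\ge c$, and $\phi'/\phi$ is bounded because it is positive and decreasing. So $(\phi^n)'\le Cv'$ and $\phi^n\le Cv$ there. This proves the second bound.

For small $\eps>0$, the number $\theta=\eps v^{1-\kappa}\phi^{-n}$ lies in $[0,1]$. Apply \eqref{elem} with this $\theta$, $s=|\nabla v|$ and $b=\phi^{n+1}$, and then use \eqref{growth}:
\begin{equation}\label{diss}
\frac{|\nabla v|^2}W\ge\eps v^{1-\kappa}|\nabla v|-\eps^2v^{2-2\kappa}\phi
\ge\eps v^{1-\kappa}|\nabla v|-C\eps^2v^{2-\kappa}(1+v^{1/n}).
\end{equation}

\smallskip\noindent\emph{Step 2: an integral inequality.}
Let $y_q(t)=\int v^q$. For $q\ge2$ put $f=v^{q-\kappa}$. By \eqref{eqv},
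\[
y_q'=-q(q-1)\int v^{q-2}\frac{|\nabla v|^2}W\le0 .
\]
Using \eqref{diss} with $\eps=\eps_0/q$ and then H\"older's inequality, we get
\[
y_q'\le-\frac{\eps_0}2\|\nabla f\|_1+C\eps_0^2\int f(1+v^{1/n})
\le-\frac{\eps_0}2\|\nabla f\|_1+C\eps_0^2\big(|B|^{1/n}+V^{1/n}\big)\|f\|_{n'} .
\]
For $D\ge1$ the set $\{v>D\}$ has measure at most $V/D$, so
\[
\|f\|_1\le(V/D)^{1/n}\|f\|_{n'}+|B|D^q .
\]
Fix $D$ with $(V/D)^{1/n}\le1/(2S)$. Then \eqref{sob} gives $\|\nabla f\|_1\ge\|f\|_{n'}/(2S)-|B|D^q$. Fixing $\eps_0$ small, we obtain
\begin{equation}\label{yq}
y_q'\le-c\|f\|_{n'}+CD^q .
\end{equation}
H\"older's inequality also gives
\begin{equation}\label{hold}
y_{q-\kappa+s/n}\le\|f\|_{n'}\,y_s^{1/n}\qquad(s\ge1).
\end{equation}

\smallskip\noindent\emph{Step 3: from $L^1$ to $L^2$.}
Take $q=2$ and $s=1$, and let $\mu=1/n-\kappa>0$. By \eqref{yq}, \eqref{hold} and Jensen's inequality,
\[
y_2'\le-c\,y_{2+\mu}+C\le-c'y_2^{1+\mu/2}+C .
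\]
By ODE comparison, $y_2(t)\le C(1+t^{-2/\mu})$, whatever the value of $y_2(0)$.

\smallskip\noindent\emph{Step 4: Moser iteration.}
Let $\chi=1+1/n$, $q^*=\chi q-\kappa$ and $Y_q=\max\{y_q,D^q\}\ge1$. Let $0<h\le1$. By \eqref{hold} with $s=q$, and because $y_q$ and $y_{q^*}$ are nonincreasing, $\|f\|_{n'}\ge y_{q^*}(t+h)\,y_q(t)^{-1/n}$ throughout $[t,t+h]$. Integrating \eqref{yq} over this interval and using $D^{q^*}\le D^{\chi q}$, we find
\[
Y_{q^*}(t+h)\le\frac Ch\,Y_q(t)^\chi,\qquad C\ge1 .
\]
Fix $t\in(0,1]$. Put $t_j=(1-2^{-j-1})t$, $q_0=2$ and $q_{j+1}=q_j^*$. Then $q_j=n\kappa+(2-n\kappa)\chi^j\ge\chi^j$, and
\[
\log\|v(t)\|_{q_j}\le\chi^{-j}\log Y_{q_j}(t_j)\le\log Y_2(t/2)+\sum_{i=0}^\infty\chi^{-i-1}\log\frac{2^{i+2}C}t .
\]
By Step 3 the right side is bounded in terms of $t$ and $R$. Letting $j\to\infty$ bounds $\max v(t)$. Since $v(r)\to\infty$ as $r\to\infty$, this bounds $\max\rho(\cdot,t)$. For $t>1$ use (P1).
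\end{proof}

\begin{prop}\label{univ}
For every $t_0>0$ there are a compact interval $J_0\subset J$ and a constant $L$, depending only on $t_0$ and $R$, such that $\rho\in J_0$ and $|\nabla\rho|\le L$ for $t\ge t_0$.
\end{prop}

\begin{proof}
For $t\ge t_0/2$ the solution takes values in a compact interval $I_0\subset I$ that depends only on $t_0$ and $R$. This is trivial if $I$ is compact, and otherwise it follows from Proposition \ref{upper} and (P1). Proposition \ref{grad}, applied from time $t_0/2$, gives $|\nabla\gamma|\le C$ for $t\ge t_0$. This also bounds $|\nabla\rho|=\phi|\nabla\gamma|$.

By conservation of volume, $\rho(\cdot,t)$ takes the value $R$ somewhere. Hence $|\gamma-\gamma(R)|\le C\operatorname{diam}B$. The integral $\int dr/\phi$ diverges at every zero of $\phi$, because $\phi$ is smooth there. So $\rho$ stays a definite distance from these zeros.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

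\begin{proof}[Proof of Theorem \ref{B}]
The assumption on the volume says that $v_0=v(\rho_0)$ lies in $L^1(B)$ and is not almost everywhere equal to one endpoint of $v(I)$. Let $v_0^j=e^{\Delta/j}v_0$, where $e^{s\Delta}$ is the heat semigroup of $B$. These functions are smooth, have the same integral as $v_0$, and converge to $v_0$ in $L^1$. Since the heat kernel is positive, they take values in the interior of $v(I)$. By Theorem \ref{C}(a) they generate global solutions $v^j$, all with the same $R$.

By Lemma \ref{contr},
\[
\sup_{t\ge0}\|v^i(t)-v^j(t)\|_1\le\|v_0^i-v_0^j\|_1 .
\]
So $v^j$ converges in $C([0,\infty);L^1)$ to a limit $v$ with $v(0)=v_0$. By Proposition \ref{univ} and (P2), the convergence is smooth on compact subsets of $B\times(0,\infty)$. The limit is therefore a solution for $t>0$, and it satisfies the bounds of Proposition \ref{univ}. As $|\Omega_t\triangle\Omega_0|=\|v(t)-v_0\|_1$, this proves existence and conservation of volume.

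Given any two solutions that attain their initial data in $L^1$, apply Lemma \ref{contr} on $[s,t]$ and let $s\to0$. This proves uniqueness and the rest of (ii).

Finally, use Proposition \ref{univ} with $t_0/2$ in place of $t_0$, and apply Lemma \ref{decay}(b) from time $t_0/2$. This gives \eqref{rate} with $C=C(N,k,t_0,R)$. The exponent is optimal by Theorem \ref{C}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The three space forms satisfy (H), so (i)--(iii) follow from Theorem \ref{B}.

For the estimates in (iv), by the approximation above we may assume that the initial data are smooth with values in $J$. In $\R^{n+1}$ and $\Sp^{n+1}$ we have $Q=1$, $\Ric_g=(n-1)g$ and $0\le\phi'^2\le1$. Since $|\nabla(\phi'/\phi)|=p/\phi$, we must show that $p\le P:=\phi/t$. The strict inequality holds for small $t$. We have $\beta=\phi'$ and $\dot\beta=\phi'^2-1$. At a contact point $\sigma WP_t/P=-p/\omega=-\sqrt\tau$, so Lemma \ref{contact} gives
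\begin{equation}\label{sharp}
\sqrt\tau\ge-\sigma E=n\tau+(n-1)\sigma+\tau\sigma-\phi'^2\Big[\frac{n-1}4\tau(1+\tau)^2+\tau\sigma(n+1-3\tau)\Big].
\end{equation}
The right side is affine in $\phi'^2\in[0,1]$. Since $n\ge2$, its value at $\phi'^2=0$ is at least $1>\sqrt\tau$. Its value at $\phi'^2=1$ is
\begin{align*}
\tau^2(4-3\tau)+(n-1)\sigma\Big(1-\frac{\tau\sigma}4\Big)
&\ge\tau^2(4-3\tau)+\frac{15}{16}\sigma\\
&=\frac{1+\tau}2+\sigma\Big(3\tau^2-\tau+\frac7{16}\Big)>\sqrt\tau ,
\end{align*}
because the last quadratic is positive. So \eqref{sharp} is impossible, and the estimates follow.

It remains to show that the constant is optimal in $\R^{n+1}$. The cylinder of radius $1+t$ around a line through the origin has $n-uH=1$, so it moves by \eqref{flow}. Its radial function is $(1+t)/\sin\vartheta$, where $\vartheta\in(0,\pi/2]$ is the angle to the line. Start the flow from centred ellipsoids inside the unit cylinder, with volumes tending to infinity, so that $R\to\infty$. Each of these solutions is bounded, while the radial function of the cylinder tends to infinity as $\vartheta\to0$. The comparison principle therefore gives
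\[
\frac1\rho\ge\frac{\sin\vartheta}{1+t}.
\]
Fix $t>0$ and $\vartheta_1\in(0,\pi/2)$. At some point $x_0$ we have $1/\rho=1/R$, so $\vartheta(x_0)<\vartheta_1$ when $R$ is large. There is then a point with $\vartheta=\vartheta_1$ within distance $\vartheta_1$ of $x_0$. Hence
\[
t\max|\nabla(1/\rho)|\ge\frac t{\vartheta_1}\Big(\frac{\sin\vartheta_1}{1+t}-\frac1R\Big).
\]
The right side tends to $1$ if we let $R\to\infty$, then $\vartheta_1\to0$, then $t\to\infty$.
\end{proof}

\end{document}
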